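# Time–Memory Tradeoff of Function Inversion with Linear Sketches and General Lookup Tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellman's algorithm inverts a random function on $N$ points with memory $S$ and $T$ queries when $TS^2\approx N^2$. The best general lower bound is only $TS\gtrsim N$. We prove the lower bound $TS^2\gtrsim N^2$ for two classes of inverters whose online phase is adaptive and computationally unbounded. In the first class, the advice is any $\mathbb F_2$-linear sketch of the graph of the function. For this class we also give a non-adaptive inverter, and conclude that the least advice allowing $o(N)$ queries is $N^{1/2+o(1)}$ bits. In the second class, the advice is a lookup table whose entries are computed separately by arbitrary query procedures with $N^{1+o(1)}$ queries in total, and retrieving an entry costs as much as recomputing it. This class contains Hellman's algorithm, and the bound is tight up to a factor $N^{o(1)}$ along the whole curve. The problem for unrestricted advice remains open.

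## I. Introduction

Function inversion with preprocessing is a basic problem in cryptanalysis and data structures. A function $f:[N]\to[N]$ is compressed into advice of size $S$. Later, an inverter receives $y$ and must find a preimage using the advice and $T$ queries to $f$. Hellman [1] achieved $TS^2=\tilde O(N^2)$ for random functions. Fiat and Naor [2] made the analysis rigorous and obtained $TS^3=\tilde O(N^3)$ for all functions. The lower bound $TS=\tilde\Omega(N)$ goes back to Yao [3]; see also [4], [5]. The gap is still open [6]. Corrigan-Gibbs and Kogan [7] showed that improving Yao's bound, even for non-adaptive inverters, would give new circuit lower bounds.

Stronger bounds are known for restricted classes. Barkan, Biham and Shamir [8] proved $T=\Omega(N^2/(S^2\log N))$ for tables of chains with a hidden state, under assumptions on the online phase. Chawin, Haitner and Mazor [9] proved $S+T\log N=\Omega(N)$ when the advice is linear in the vector $(f(1),\ldots,f(N))$. Non-adaptive inverters are studied in [9]–[11], and the non-adaptive inverter of [10] uses $\Theta(N\log(N/T))$ bits of advice.

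### A. Motivating Example

Suppose the inverter may read half of $f$. Split the domain into halves $X_1,X_2$ and the range into halves $Y_1,Y_2$. For $y\in Y_b$, the inverter reads $X_b$. If $y\in Y_1$, it still needs the list of pairs $(x,f(x))$ in $X_2\times Y_1$. If $y\in Y_2$, it needs the list of pairs in $X_1\times Y_2$. In each case it can compute the list that it does not need, so it is enough to store the XOR of the two lists.

If each list is written as a syndrome of a linear code, this advice is an XOR of contributions from single pairs $(x,f(x))$. It contains no chains, so [8] does not apply. The contributions are nonlinear in $f(x)$, so the linear-advice bound of [9] does not apply either. In fact, a finer partition brings the advice down to $N^{1/2+o(1)}$ bits, which is what Hellman's algorithm needs at this end of its curve. Can such advice go below $\sqrt N$, or beat the curve elsewhere?

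A similar question arises for tables. In Hellman's chains and in rainbow tables [12], the next point depends on the last value and a small state. It could instead depend on the whole history, and the chain could be replaced by a branching structure. Does this freedom help?

### B. Overview of Results

We show that neither approach beats Hellman's curve, in the models defined in Section II.

For advice of the form $\bigoplus_x V(x,f(x))$, with $V$ arbitrary, constant success probability requires $TS^2=\Omega(N^2)$ when $S,T=o(N)$ (Theorem 1). Within this class, $N^{1/2+o(1)}$ bits and $o(N)$ non-adaptive queries suffice for every function (Theorem 2). Thus the threshold exponent is exactly $1/2$.

For tables built by arbitrary separate procedures with near-linear preprocessing, we prove $TS^2\ge N^{2-o(1)}$ (Theorem 3), which Hellman's algorithm attains. The concurrent preprint [13] also proves time–memory lower bounds in a generalized model. We have not compared the two models in detail, and it may overlap with Theorem 3.

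## II. System Model

The function $f:[N]\to[N]$ and the challenge $y\in[N]$ are independent and uniform. The inverter may use public coins, which are independent of $f$ and are not counted in $S$. We write $\epsilon$ for the probability that it outputs a preimage of $y$. For a challenge $f(x)$ with $x$ uniform, the success probability lies between $\epsilon$ and $\sqrt{2\epsilon}$, by Cauchy–Schwarz and $\mathbb E|f^{-1}(y)|^2\le2$. We write $f^{j\to z}$ for $f$ with its value at $j$ replaced by $z$.

A **sketch inverter** is specified by a map $V:[N]\times[N]\to\mathbb F_2^S$. Its advice is
$$Y(f)=\sum_{x\in[N]}V(x,f(x)).$$
The online algorithm sees all of $Y(f)$ and makes at most $T$ adaptive queries.

A **table inverter** is specified by $S$ decision trees $\tau_1,\ldots,\tau_S$. Each makes exactly $d$ distinct adaptive queries to $f$ and outputs a *key*. Entry $s$ consists of the index $s$ and the full transcript of $\tau_s$. At each step, the online algorithm does one of the following:

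- It queries $f$ at one position, at cost $1$.
- It *requests* the next entry with a key of its choice. Entries with the same key are returned one at a time, in order of index. The cost is $d$ if an entry is returned and $1$ otherwise.

The total cost is at most $T$. The charge $d$ corresponds to regenerating a chain after a match.

In the lower bounds we fix the public coins and let the inverter query its own output, counting this query in $T$. A position is *read* if it is queried or appears in a returned transcript. We write $R(f,y)$ for the set of positions read, so $|R(f,y)|\le T$.

## III. Outerbound on the Tradeoff for Sketch Inverters

An inverter must notice when $y$ is planted at an unread position. We show that the effect of planting on the advice can usually be cancelled at other unread positions.

**Theorem 1.** *Every sketch inverter with $S,T\ge1$ satisfies*
$$\epsilon\le\frac{S+T}{N}+3\left(\frac{TS^2}{N^2}\right)^{1/3}.$$

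We need the following lemma. The set $K$ is a term of the principal partition of a matroid [14].

**Lemma 1.** *Let $v_1,\ldots,v_N\in\mathbb F_2^S$ and $D>1$. There is a set $K\subseteq[N]$ with $N-|K|\le DS$ that has the following property. For every $R\subseteq[N]$, at most $|R|/(D-1)$ indices $j\in K\setminus R$ satisfy*
$$v_j\notin\operatorname{span}\{v_x:x\notin R\cup\{j\}\}.$$

*Proof.* Let $r(B)$ be the rank of $(v_x)_{x\in B}$, and choose $K$ to maximize $|K|-Dr(K)$. Comparing $K$ with $[N]$ gives $N-|K|\le DS$.

Let $J$ be the set of indices in the statement and let $K'=K\setminus(R\cup J)$. Each vector indexed by $J$ lies outside the span of the other vectors indexed by $K\setminus R$. Hence $r(K')\le r(K)-|J|$. Comparing $K$ with $K'$ gives
$$|R|+|J|\ge|K|-|K'|\ge D|J|.\qquad\blacksquare$$

*Proof of Theorem 1.* Let $j$ be a uniform position and $g:[N]\to[N]$ a uniform function, with $f,g,y,j$ independent. The inverter has no access to $g$. Define
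$$v_x=V(x,f(x))+V(x,g(x)),\qquad u(z)=V(j,f(j))+V(j,z).$$
Put $R=R(f,y)$ and $W=\operatorname{span}\{v_x:x\notin R\cup\{j\}\}$. A union bound over the possible preimages gives
$$\epsilon\le\sum_x\Pr[f(x)=y,\ x\in R(f,y)]=\Pr[j\in R(f^{j\to y},y)].\tag{1}$$

*1) Cancelling the planted value.* Fix $j$ and $y$. Consider a pair $(f,g)$ with $j\notin R$ and $u(y)\in W$. Let $I$ be the lexicographically first set disjoint from $R\cup\{j\}$ with $\sum_{x\in I}v_x=u(y)$. Form $(f',g')$ by exchanging $f(x)$ and $g(x)$ for each $x\in I$. Then
$$Y(f'^{\,j\to y})=Y(f)+\sum_{x\in I}v_x+u(y)=Y(f),$$
and $f'^{\,j\to y}$ agrees with $f$ on $R$. The inverter therefore behaves identically on these two functions. In particular, $R(f'^{\,j\to y},y)=R$, which does not contain $j$.

The map $(f,g)\mapsto(f',g')$ is injective. Indeed, $R$ can be computed from $f'$, and the exchange changes neither $u(y)$ nor any $v_x$. So $I$ can be recovered and the exchange undone. It follows that
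$$\Pr[j\notin R(f^{j\to y},y)]\ge\Pr[j\notin R,\ u(y)\in W].$$
Since $j$ is independent of $R$, inequality (1) gives
$$\epsilon\le\frac TN+\Pr[j\notin R,\ u(y)\notin W].\tag{2}$$

*2) Values independent of the challenge.* Fix $D>1$ and a rule that chooses the set $K$ of Lemma 1 from $v_1,\ldots,v_N$. Call a value $z$ *common* if $j\in K$ when $g$ is replaced by $g^{j\to z}$. This property depends only on $f,g,j,z$. The replacement turns $v_j$ into $u(z)$ and leaves $R$ and $W$ unchanged.

Let $z$ be uniform and independent of everything else. Then $(f,g^{j\to z},y,j)$ has the same distribution as $(f,g,y,j)$. Lemma 1 gives
$$\Pr[z\text{ is not common}]\le\frac{DS}{N},\tag{3}$$
$$\Pr[z\text{ is common},\ j\notin R,\ u(z)\notin W]\le\frac{T}{(D-1)N}.\tag{4}$$
Inequality (3) also holds for $z=y$, because $y$ is independent of $(f,g,j)$. Inequality (4) need not hold for $z=y$, because $R$ depends on $y$.

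*3) Passing to the challenge.* Let $z_0=y$, and let $z_1,\ldots,z_n$ be fresh uniform values. Call an index $a$ *isolated* if $z_a$ is common and
$$u(z_a)\notin\operatorname{span}\{u(z_b):b\ne a,\ z_b\text{ is common}\}.$$
The vectors of the isolated indices are linearly independent, so there are at most $S$ such indices. Given $(f,g,j)$, the values $z_0,\ldots,z_n$ are exchangeable. Hence $0$ is isolated with probability at most $S/(n+1)$.

Suppose $j\notin R$ and $u(y)\notin W$. Then $y$ is not common, or $0$ is isolated, or some common $z_a$ with $a\ge1$ has $u(z_a)\notin W$. By (2)–(4),
$$\epsilon\le\frac TN+\frac{DS}{N}+\frac{S}{n+1}+\frac{nT}{(D-1)N}.$$
Put $\delta=(TS^2/N^2)^{1/3}$, $D=1+\delta N/S$ and $n=\lfloor S/\delta\rfloor$. The right side is then at most $(S+T)/N+3\delta$. $\blacksquare$

## IV. Innerbound on the Tradeoff for Sketch Inverters

We now refine the example of Section I-A. Split the domain into $M\approx\sqrt N$ blocks and assign each value in the range one of $M$ types. The cell $(a,b)$ holds the points of block $a$ whose values have type $b$. A typical cell holds $O(1)$ points. An inverter whose challenge has type $b$ needs the cells $(a,b)$ for all $a$.

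We group the $M^2$ cells into about $M$ classes and store one XOR per class. For each wanted cell that the inverter has not read, all other cells in its class must lie in blocks that it has read. The following grouping is a variant of the construction of Alon, Moitra and Sudakov [15], which was applied to coded caching in [16].

**Lemma 2.** *Let $A=\{0,\ldots,q-1\}^\ell$. There are a partition of $A\times A$ into at most $\ell q^2(10q)^\ell$ classes and sets $E_b\subseteq A$, for $b\in A$, with the following properties:*

1. *$|E_b|\le2e^{-\ell/(2q^4)}|A|$.*
2. *If $a\notin E_b$ and $(a',b')\ne(a,b)$ is in the class of $(a,b)$, then $a'\in E_b$.*

*Proof.* The number of $v\in\mathbb Z^\ell$ with $\|v\|^2\le\ell$ is at most $(e\sum_{k\in\mathbb Z}e^{-k^2})^\ell<5^\ell$. Greedy coloring therefore gives $\kappa:A\to[5^\ell]$ such that distinct points of the same color have squared distance greater than $\ell$. Let the class of $(a,b)$ be
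$$\big(a+b,\ \|a-b\|^2,\ \kappa(a)\big).$$
There are at most $(2q)^\ell\cdot\ell q^2\cdot5^\ell$ classes.

Let $\mu_b$ be the mean of $\|a-b\|^2$ over $a\in A$, and put
$$E_b=\{a:\big|\|a-b\|^2-\mu_b\big|>\ell/2\}.$$
Hoeffding's inequality gives property 1.

For property 2, the equation $a'+b'=a+b$ implies $a'\ne a$ and
$$a'-b'=(a'-b)+(a'-a),\qquad a-b=(a'-b)-(a'-a).$$
The left sides have equal norms, so $a'-b$ is orthogonal to $a'-a$. Therefore
$$\|a'-b\|^2=\|a-b\|^2-\|a'-a\|^2<\mu_b-\ell/2.\qquad\blacksquare$$

**Theorem 2.** *Let $N$ be large, let $2\le q\le\log N$ be an integer, and put $\ell=\lceil\log_q\sqrt N\rceil$. There is a sketch inverter with*
$$S=O\big(\ell q^3\,10^\ell\sqrt N\log^3N\big),\qquad T=O\big(Ne^{-\ell/(2q^4)}\log^2N\big),$$
*whose queries depend only on $y$ and the public coins. For every $f$ and every $y$ in its image, it outputs a preimage with probability at least $1-1/N$.*

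*Proof.* Put $M=q^\ell$, so that $\sqrt N\le M\le q\sqrt N$. Partition $[N]$ into blocks $X_a$, for $a\in A$, of size at most $\lceil N/M\rceil\le\min(M,2N/M)$. Within each cell we use subsampling and fingerprints, as is standard in $\ell_0$-sampling [17].

A *trial with rate $p$* uses three independent public objects:

- a uniform map $\eta:[N]\to A$;
- a set $U$ containing each position independently with probability $p$;
- a uniform map $\varphi:[N]^2\to\mathbb F_2^{\lceil4\log_2N\rceil}$.

The tag of $x$ is the bit string $(x,f(x),\varphi(x,f(x)))$. Let $c(a,b)$ be the XOR of the tags of all $x\in X_a\cap U$ with $\eta(f(x))=b$. For each class of Lemma 2, store the XOR of its cells. This advice is a sketch, since each contribution depends only on one pair $(x,f(x))$.

Given $y$, put $b=\eta(y)$ and read the blocks $X_a$ with $a\in E_b$. This determines every cell of those blocks. By property 2, the advice then determines $c(a,b)$ for every other $a$. Accept $x$ if some $c(a,b)$ equals $(x,y,\varphi(x,y))$. Unless that cell holds exactly the pair $(x,y)$, this is a nontrivial linear condition on independent uniform fingerprints. It therefore holds with probability at most $N^{-4}$.

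Suppose $X_a$ contains $k\ge1$ preimages of $y$, and $1/(4k)<p\le1/(2k)$. Exactly one of them lies in $U$ with probability $kp(1-p)^{k-1}\ge1/8$. Independently of this, the probability that a point with another value enters cell $(a,b)$ is at most $|X_a|p/M\le1/2$. So the trial finds a preimage with probability at least $1/16$.

Run $\lceil32\ln N\rceil$ independent trials for each rate $p=2^{-i}$ with $1\le i\le\lceil\log_2 2N\rceil$, and output any accepted point. All trials miss with probability at most $N^{-2}$. A wrong point is accepted with probability $O(MN^{-4}\log^2N)$. There are $O(\log^2N)$ trials with $O(\log N)$ bits per class, which gives the stated bounds. $\blacksquare$

The two bounds meet when the number of queries is nearly linear.

**Corollary 1.** *Among sketch inverters with $T=o(N)$ and success probability bounded away from zero, the least advice length is $N^{1/2+o(1)}$. This holds whether or not the queries may be adaptive.*

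*Proof.* If $S=O(\sqrt N)$ and $T=o(N)$, Theorem 1 gives $\epsilon\to0$. Theorem 2 with $q=\lceil(\ln N)^{1/6}\rceil$ gives $S=N^{1/2+O(1/\log\log N)}$ and $T\le Ne^{-(\ln N)^{1/4}}$. $\blacksquare$

*Remark.* With a large constant $q$, Theorem 2 gives $S\le N^{1/2+\sigma}$ and $T\le N^{1-\Omega_\sigma(1)}$ for any fixed $\sigma>0$. We do not know whether sketch inverters attain Hellman's curve in this range.

## V. Outerbound on the Tradeoff for Table Inverters

Hellman's own advice is not a sketch, so Theorem 1 does not cover it. We next treat a class that does.

*Example 1.* Hellman's inverter has $d$ tables, each with about $N/d^2$ chains of length $d$. Each chain is a decision tree whose key is its table number and endpoint. The online algorithm follows a chain from $y$ in every table, and it regenerates $O(1)$ stored chains per table on average. It is therefore a table inverter with $Sd\approx N$ and $T\approx d^2$ [1], [2].

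Two features of this example turn out to be forced in general. First, to predict the key of an entry from one value in its transcript, the inverter must read a substantial part of the later transcript. Second, planting the same value in two different trees must usually lead to different later transcripts. Otherwise the collisions of a random function would make the trees overlap too much. Each feature costs a factor of about $d$.

**Theorem 3.** *For every $0<c<1$ there is a constant $C$ such that the following holds for large $N$. Let $2\le L\le N^{1/C}$. Every table inverter with $Sd\le LN$, $\epsilon\ge1/L$ and $T\le N^{1-c}$ satisfies*
$$TS^2\ge\frac{N^2}{L^C\log^2N}.$$

*Proof.* See Appendix A. $\blacksquare$

**Corollary 2.** *Let $S=N^\sigma$ with $1/2<\sigma<1$ fixed. Among table inverters with $Sd\le N^{1+o(1)}$ and $\epsilon\ge N^{-o(1)}$, the least online cost is $T=N^{2-2\sigma+o(1)}$.*

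*Proof.* For the lower bound, we may assume $T\le N^{2-2\sigma}$ and apply Theorem 3 with $c=2\sigma-1$. The upper bound is Example 1. $\blacksquare$

*Remark.* Theorem 3 and the bound of [8] are incomparable. The latter allows unlimited preprocessing to select the chains. Theorem 3 limits the preprocessing and charges for retrieval, but it allows arbitrary trees, keys and online algorithms.

## VI. Conclusion

We have shown that Hellman's curve $TS^2\approx N^2$ cannot be beaten by linear sketches of the graph of the function. Nor can it be beaten by separately computed tables with near-linear preprocessing and charged retrieval. The first bound is tight in the exponent when $T=N^{1-o(1)}$, and the second is tight in the exponent throughout. Neither proof covers unrestricted advice. In particular, we leave open advice that combines a sketch with a table, and tables with unit-cost retrieval.

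## Appendix A: Proof of Theorem 3

Let $x_{s,t}(f)$ be the $t$-th position queried by $\tau_s$, and let $P_s(f)$ be the set of all its queries. The *load* of a position $p$ in $f$ is the number of $s$ with $p\in P_s(f)$. The loads sum to $Sd$. Put
$$m=\lceil2/c\rceil+1,\qquad\gamma=\frac{\epsilon N}{2Sd},\qquad\Lambda=\frac{2m}{\gamma},\qquad\text{so that}\quad\frac{\Lambda}{Sd}=\frac{4m}{\epsilon N}.$$
A position is *light* in a function if its load there is at most $\Lambda$. For large $C$ and $N$ we have $T\le\epsilon N/4$. Implied constants may depend on $c$.

We identify a request with a pair $(k,s_0)$. Here $k$ is the key and $s_0$ is the index last returned for that key, or $0$ if there is none. The answer is the first entry after $s_0$ with key $k$. The *run on $(f,y)$* is the sequence of steps of the online algorithm.

**Lemma 3.** *Suppose $f$ and $f'$ agree outside one position $p$. Then the runs on $(f,y)$ and $(f',y)$ take the same steps, up to and including the first step at which either reads $p$.*

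*Proof.* It suffices to show that a step with different answers reads $p$ in one of the runs. This is clear for a query. For a request, let $s$ be the smallest index returned in either run. If $\tau_s$ did not query $p$, it would have the same key and transcript under both functions, and both runs would receive the same entry. $\blacksquare$

**Lemma 4.** *Let $h:[N]\to[N]$, $y\in[N]$, $s\in[S]$ and $t,u\in[d]$ be independent and uniform. Put $j=x_{s,t}(h)$ and $p=x_{s,u}(h^{j\to y})$. Then*
$$\alpha:=\Pr[j\text{ is light in }h,\ j\in R(h,y)]\le\frac{4mT}{\epsilon N},$$
$$\beta:=\Pr[j,p\text{ are light in }h,\ p\in R(h,y)]=O\left(\log N\sqrt{\frac T\epsilon\Big(\frac1{d^2}+\frac1N\Big)}\right).$$

*Proof.* A given light position equals $j$ with probability at most $\Lambda/(Sd)$. This proves the bound on $\alpha$.

Given $(h,y)$, let $\nu(x)$ be the probability that $j$ and $p$ are light and $p=x$. By Cauchy–Schwarz,
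$$\beta^2\le T\cdot\mathbb E\sum_x\nu(x)^2.\tag{5}$$
Take a second independent triple $(s',t',u')$, with corresponding positions $j',p'$. The expectation in (5) is the probability that $j,j',p$ are light and $p=p'$. Put $P=P_s(h^{j\to y})$ and $P'=P_{s'}(h^{j'\to y})$. We split this event into two cases.

*1) $j'\in P$ or $j\in P'$.* Fix $h,y$ and the first triple. The position $j'$ is a light member of $P$ with probability at most $d\Lambda/(Sd)$. Given $(s',t')$, at most one value of $u'$ gives $p'=p$. By symmetry, this case contributes at most $2\Lambda/(Sd)$.

*2) $j'\notin P$ and $j\notin P'$.* Then $j\ne j'$. Let $f$ be $h$ with both values $h(j)$ and $h(j')$ replaced by $y$. Each of the two trees has the same transcript on $f$ as it had with only its own value planted. Thus
$$x_{s,t}(f)\ne x_{s',t'}(f),\qquad f(x_{s,t}(f))=f(x_{s',t'}(f)),\qquad x_{s,u}(f)=x_{s',u'}(f).$$
The last position has load at most $3\Lambda$ in $f$, since only trees that query $j$ or $j'$ under $h$ can change.

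For fixed triples, $f$ determines $j,j'$ and $y$. So at most $N^2$ pairs $(h,y)$ give the same $f$. The probability of this case is therefore at most $N$ times the probability that a uniform $f$ satisfies these conditions.

Let $a_f(s,s')$ count the pairs of distinct positions in $P_s(f)\times P_{s'}(f)$ that have equal values. Let $b_f(s,s')$ count the positions in $P_s(f)\cap P_{s'}(f)$ with load at most $3\Lambda$. Averaging over the triples, this case contributes at most
$$\frac{N}{S^2d^4}\,\mathbb E\sum_{s,s'}a_f(s,s')\,b_f(s,s').\tag{6}$$
The sum $\sum_{s,s'}b_f(s,s')$ is the sum of the squares of the loads that are at most $3\Lambda$. Hence it is at most $3\Lambda Sd$.

Two fixed trees query at most $2d$ distinct positions. Each new answer repeats an earlier one with conditional probability at most $2d/N$. By Chernoff bounds, except with probability $N^{-3}$, there are $O(d^2/N+\log N)$ repeats and every value of $f$ has $O(\log N)$ preimages. In that event,
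$$a_f(s,s')=O\big((1+d^2/N)\log^2N\big).$$
Since always $a_fb_f\le d^3$, the exceptional events add at most $N^{-2}$ to (6). Combining the two cases gives
$$\mathbb E\sum_x\nu(x)^2=O\left(\frac{\log^2N}{\epsilon}\Big(\frac1{d^2}+\frac1N\Big)\right),$$
and (5) completes the proof. $\blacksquare$

We now prove the theorem.

*1) Good steps.* Call $(s,t)$ *good* for $f$ if the position $j=x_{s,t}(f)$ satisfies two conditions. Its load is at most $2/\gamma$, and the run on $(f,f(j))$ first reads $j$ by receiving entry $s$.

The expected number of positions $j$ with $j\in R(f,f(j))$ is at least $\epsilon N$. At most $Sd\gamma/2=\epsilon N/4$ positions have load greater than $2/\gamma$.

Next, fix $j$ and let $h=f^{j\to z}$ with $z$ uniform. Then $(h,f(j))$ is uniform. If the run on $(f,f(j))$ first reads $j$ by a direct query, Lemma 3 shows that the run on $(h,f(j))$ also reads $j$. Summing over $j$, the expected number of such positions is at most $T\le\epsilon N/4$.

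So the expected number of good pairs is at least $\epsilon N/2=\gamma Sd$. Choose $s\in[S]$ and $t_1,\ldots,t_m\in[d]$ independently and uniformly. Let $G$ be the event that the $t_i$ are distinct and all $(s,t_i)$ are good. Jensen's inequality gives
$$\Pr[G]\ge\gamma^m-m^2/d.\tag{7}$$

*2) Resampling.* Assume the $t_i$ are distinct. Put $j_i=x_{s,t_i}(f)$ and $z_i=f(j_i)$, and let $z_0,z_1',\ldots,z_m'$ be fresh uniform values. For $I\subseteq[m]$, let $f_I$ be $f$ with the value at $j_i$ replaced by $z_i'$ for each $i\in I$. Write $\tilde f=f_{[m]}$.

For fixed $s,t_1,\ldots,t_m$ and $I$, the pair $(f_I,(z_i)_{i\in I})$ is uniform. Indeed, the map to this pair from $(f,(z_i')_{i\in I})$ is a bijection. To invert it, run $\tau_s$ on $f_I$ and answer step $t_i$ with $z_i$ for each $i\in I$.

On $G$, every $j_k$ is light in every $f_I$. This holds because at most $\Lambda$ trees query one of $j_1,\ldots,j_m$ under $f$, and all other trees are unchanged.

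Let $B(I,i,k)$ be the event that $G$ holds and the run on $(f_I,z_i)$ reads $j_k$. We use it in two situations:

- We have $i\in I\cup\{0\}$, and no member of $I$ has a step earlier than $t_k$. Then $j_k=x_{s,t_k}(f_I)$, as in the definition of $\alpha$.
- The index $i$ is the only member of $I$ with a step earlier than $t_k$. Then $j_i=x_{s,t_i}(f_I)$ and $j_k=x_{s,t_k}(f_I^{\,j_i\to z_i})$, as in the definition of $\beta$.

Below, $I$ depends only on $i,k$ and the order of $t_1,\ldots,t_m$. Conditioned on $s$ and the steps, $(f_I,z_i)$ is uniform. Averaging over $s$ and the steps, the first situation contributes at most $\alpha$ to $\Pr[B(I,i,k)]$, and the second contributes at most $\beta$.

*3) All the runs make the same request.* Under $f$, exactly one request $r^*$ can return entry $s$. It consists of the key of $s$ and the preceding index with that key. On $G$, the run on $(f,z_i)$ first reads $j_i$ by making this request.

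Fix $i\in[m]$ and assume $G$. Unless $B(\{i\},i,i)$ occurs, Lemma 3 shows that the run on $(f_{\{i\}},z_i)$ also makes $r^*$. Now add the other indices $k$ to $I=\{i\}$ one at a time, in decreasing order of $t_k$. By Lemma 3, adding $k$ leaves the run unchanged unless $B(I,i,k)$ or $B(I\cup\{k\},i,k)$ occurs. These events are in the first situation if $t_k<t_i$, and in the second if $t_k>t_i$.

Thus, apart from an event of probability at most $2m^2(\alpha+\beta)$, the event $G$ implies that all the runs on $(\tilde f,z_1),\ldots,(\tilde f,z_m)$ make the request $r^*$.

*4) A shared request is unlikely.* For a request $r$, let $\pi(r)$ be the fraction of challenges whose run on $\tilde f$ makes $r$. Then $\sum_r\pi(r)\le T$.

Apply the same replacements to the challenge $z_0$, starting from $I=\emptyset$. This gives $2m$ events, all in the first situation. If $G$ holds and none of them occurs, the runs on $(f,z_0)$ and $(\tilde f,z_0)$ are identical. The former does not read the position $j_k$ with the largest $t_k$, so it does not make $r^*$. Hence $\mathbb E[1_G\,\pi(r^*)]\le2m\alpha$. For any $\theta>0$, Markov's inequality gives
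$$\Pr[G,\ \pi(r^*)>\theta]\le2m\alpha/\theta.$$

On the other hand, $z_1,\ldots,z_m$ are independent and uniform given $\tilde f$. The probability that their runs share a request $r$ with $\pi(r)\le\theta$ is at most
$$\sum_{r:\,\pi(r)\le\theta}\pi(r)^m\le T\theta^{m-1}.$$
Together with (7) and step 3, this gives
$$\gamma^m\le\frac{m^2}{d}+2m^2(\alpha+\beta)+\frac{2m\alpha}{\theta}+T\theta^{m-1}.$$

*5) Choice of parameters.* Take $\theta=N^{-c/2}$, so that $T\theta^{m-1}\le N^{-c}$. Lemma 4 now yields
$$\gamma^m=O\left(\frac{\log N}{d}\sqrt{\frac T\epsilon}\right)+O\big(LN^{-c/2}\log N\big).$$
We have $\gamma\ge1/(2L^2)\ge L^{-3}$. So for large $C$ and $N$, the last term is at most $\gamma^m/2$. Using $d\gamma=\epsilon N/(2S)$, we obtain
$$TS^2=\Omega\left(\frac{\epsilon^3\gamma^{2m-2}N^2}{\log^2N}\right).$$
Since $\epsilon\ge1/L$, $\gamma\ge L^{-3}$ and $L\ge2$, enlarging $C$ proves the theorem. $\blacksquare$
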